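# Exact Structure Estimation of Regular Block Models at All Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of recovering the blocks of a regular block model from one observation. The model is a random $d$-regular graph in which every node has a prescribed number of neighbors in every block. The blocks were known to be identifiable when the degrees are large, and to be recoverable in polynomial time above the Kesten–Stigum bound. We show that neither restriction is needed. For every $d\ge 3$, every fixed number of blocks, and every irreducible matrix of degrees, the blocks form with high probability the finest equitable partition other than the partition into singletons, and Gaussian elimination recovers them exactly. This settles the uniqueness problem left open by Brito, Dumitriu, Ganguly, Hoffman and Tran. It also proves, for regular graphs, Barucca's conjecture that equitable graphs have no threshold for efficient recovery.

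## 1. Introduction

Regular block models, also called equitable random graphs [4, 7, 16], prescribe how many neighbors a node has in each block. If $X$ is the adjacency matrix and $Z$ is the $n\times K$ matrix of block indicators, the defining constraint is

$$
XZ=ZD, \tag{1.1}
$$

where $D$ is a $K\times K$ matrix of degrees. These models include planted bisections, planted colorings, and random lifts [1], and they serve as test cases for the computational hardness of community detection [3, 13].

Inference is difficult because the edges are dependent and the degrees carry no information. Almost every node has a neighborhood that is a $d$-regular tree, whichever block it belongs to.

### 1.1. Advantages of local dependence

Schweinberger [17] showed that blocks can be recovered despite dependent edges, provided that the dependence is local. His argument has three steps:

- The distribution factorizes along the blocks, which gives an exponential bound for each candidate block structure.
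- A union bound over all candidates shows that a Kullback–Leibler divergence is small.
- A separation condition turns a small divergence into a small fraction of misclassified nodes.

The theorem of [17] requires small blocks and graphs that are not too sparse, so it does not cover regular block models. These models do factorize over pairs of blocks, and our first-moment argument has a similar outline. We obtain an exponential bound by counting, and we prove a separation condition. We then apply the same bound to a second family of candidates, the eigenvectors of $X$ modulo a prime. This second application yields an algorithm.

### 1.2. Exact recovery of unknown block structure

Brito, Dumitriu, Ganguly, Hoffman and Tran [7] studied two equal blocks with within-block degree $d_1$ and between-block degree $d_2<d_1$. They proved that the partition is unique when $d_2$ exceeds a large constant. They also gave an efficient algorithm above the Kesten–Stigum bound

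$$
(d_1-d_2)^2>4(d_1+d_2-1). \tag{1.2}
$$

Karmakar and Podder [12] extended uniqueness to more blocks, again for large degrees. Brito, Dumitriu and Harris [8] analyzed spectral clustering under a spectral gap condition.

Two questions remained. Is the partition unique at all degrees? Can it be found efficiently when (1.2) fails? Barucca [4] proposed to look for the planted eigenvector inside the bulk of the spectrum, and conjectured on numerical evidence that there is no threshold for efficient recovery.

We answer both questions in the affirmative, for all $d\ge3$ and any fixed number of blocks. The main results also show that identifiability survives adversarial changes of edges, and they classify all equitable partitions of the graph, with no bound on the number of cells.

Section 2 introduces the model. Section 3 states the main results, and Section 4 proves them. The appendix proves the lemmas and corollaries.

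### 1.3. Other, related literature

Two ideas are borrowed. Backhausz and Szegedy [2] compared star and edge entropies to show that a random regular graph is far from covering any fixed nontrivial weighted graph. Proposition 1 is a quantitative version of their comparison, conditional on planted blocks. Huang [9] and Mészáros [15] proved that random regular graphs are nonsingular by counting null vectors modulo primes. Theorem 3 carries out such a count for arbitrary blocks and arbitrary eigenvalues.

For one block and degrees tending to infinity, the absence of nontrivial equitable partitions follows from work of Isaev et al. [10]. Hardness conjectures for noisy regular block models and noisy lifts appear in [3, 13]; see Remark 4.

## 2. Regular block models

Let the nodes $\mathcal A=\{1,\dots,n\}$ be partitioned into blocks $\mathcal A_1,\dots,\mathcal A_K$ of sizes $n_a=\pi_a n$, where $\pi_a>0$. Let $z^\star$ be the vector of block memberships, and let $D=(d_{ab})$ be a matrix of nonnegative integers.

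**Definition. Regular block model.** *The graph $X$ is uniformly distributed on the simple graphs in which every node of $\mathcal A_a$ has exactly $d_{ab}$ neighbors in $\mathcal A_b$, for all $a,b$.*

The subgraphs belonging to different pairs of blocks are independent. The edges within each such subgraph are dependent.

A partition is *equitable* if any two nodes in the same cell have the same number of neighbors in each cell. Thus the blocks form an equitable partition.

### 2.1. Example: two equal blocks

The model of [7] has $K=2$, $d_{11}=d_{22}=d_1$, and $d_{12}=d_{21}=d_2$. The vector of signs of the two blocks is an eigenvector of $X$ with eigenvalue $d_1-d_2$. When (1.2) fails, this eigenvalue is not separated from the bulk of the spectrum.

### 2.2. Example: random lifts and random regular graphs

If $D$ is the adjacency matrix of a connected regular graph, then $X$ is a random lift of that graph, and recovering the blocks means recovering the covering map. If $K=1$, then $X$ is a uniformly random regular graph.

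### 2.3. Notation

We write $d$ for the common row sum of $D$ and put $M_{ab}=n_ad_{ab}$. We call $D$ *bipartite* if the blocks can be split into two sides, with $K_1$ and $K_2$ blocks, such that $d_{ab}=0$ whenever $a$ and $b$ are on the same side. The letters $c,C>0$ denote constants that do not depend on $n$ and may change from line to line. "With high probability" means with probability tending to $1$.

**Pairings.** Give each node of $\mathcal A_a$ slots $i=1,\dots,d$. Slot $i$ is aimed at a block $b(a,i)$, and exactly $d_{ab}$ slots are aimed at $b$. Independently for each $a\le b$, match the slots of $\mathcal A_a$ aimed at $b$ uniformly with the slots of $\mathcal A_b$ aimed at $a$. For $a=b$ this is a uniform perfect matching.

The resulting multigraph is simple with probability bounded away from zero [6, 11], and conditionally on being simple it follows the regular block model. We may therefore prove all high-probability statements for pairings. Neighbors are then counted with multiplicity, and a loop contributes $2$ to the diagonal of $X$.

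**Labelings.** A labeling is a map $\tau:\mathcal A\to F$ into a finite set. It is *block-constant* if it is constant on each block. The *profile* of a node is the vector that counts the labels of its neighbors. Define

$$
\begin{aligned}
\operatorname{dist}(\tau)&=\min_{\tau'\text{ block-constant}}\#\{v:\tau_v\ne\tau'_v\},\\
\operatorname{def}(\tau)&=\min_B\#\{v:\text{the profile of }v\text{ is not }B(\tau_v)\},
\end{aligned}
$$

where $B$ ranges over maps from labels to profiles. The nodes counted under a minimizing $B$ are called *defective*. The partition induced by $\tau$ is equitable if and only if $\operatorname{def}(\tau)=0$.

**Types.** The *star* of a node is $x=(x_0,x_1,\dots,x_d)$, where $x_0$ is its own label and $x_i$ is the label at the other end of slot $i$. We call $x_1,\dots,x_d$ the leaves. The *type* of $\tau$ is $t=(t_a)$, where $t_a$ is the empirical distribution of the stars in $\mathcal A_a$.

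Let $\mu_a$ be the law of $x_0$ under $t_a$. For $d_{ab}>0$, let $\nu_{ab}$ be the law of $(x_0,x_i)$, averaged over the slots $i$ aimed at $b$, and put $m_{ab}=M_{ab}\nu_{ab}$. The type of any labeling is *consistent*, meaning that $\nu_{ab}(u,u')=\nu_{ba}(u',u)$. In particular, $\nu_{ab}$ has marginals $\mu_a$ and $\mu_b$.

## 3. Exact estimation of block structure

Given $D$, the likelihood of a block structure is a positive constant if (1.1) holds and zero otherwise. Maximum likelihood therefore recovers the blocks exactly if and only if all block structures solving (1.1) induce the same partition.

To control all competing labelings at once, we compare their stars with independent labels. Put

$$
q_a=\mu_a\otimes\mu_{b(a,1)}\otimes\cdots\otimes\mu_{b(a,d)},
$$

and let a superscript $(j)$ denote the marginal obtained by deleting leaf $j$. With $H$ denoting entropy, define

$$
\mathrm{KL}(t)=\sum_a\frac{\pi_a}{d}\sum_{j=1}^d \mathrm{KL}\big(t_a^{(j)}\,\big\|\,q_a^{(j)}\big),
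\qquad
R(t)=\sum_a\frac{\pi_a}{d}\sum_{j=1}^d H_{t_a}\big(x_j\mid (x_i)_{i\ne j}\big).
$$

Thus $R(t)$ measures how hard it is to predict one leaf from the rest of its star. It vanishes for equitable partitions and for eigenvectors.

### 3.1. Assumptions

All results assume the following conditions, with $K$, $D$, and $\pi$ fixed.

- **[C.1]** Every row of $D$ sums to $d\ge3$.
- **[C.2]** The matrix $D$ is irreducible.
- **[C.3]** We have $\pi_ad_{ab}=\pi_bd_{ba}$, and $n\to\infty$ through values for which all $n_a$ are integers and all $M_{aa}$ are even.

Condition [C.3] is needed for the model to exist. Conditions [C.1] and [C.3] imply $\sum_a\pi_ad_{ab}=d\pi_b$.

### 3.2. Main results

All of the results rest on the following uniform bound.

**Proposition 1.** *Fix a finite set $F$. With high probability, the type $t$ of every labeling $\tau:\mathcal A\to F$ satisfies*

$$
\mathrm{KL}(t)\le 4R(t)+4n^{-1/2}.
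$$

The first consequence is that a nearly equitable labeling is nearly block-constant.

**Theorem 1.** *For every fixed $L$ there exists $C>0$ such that, with high probability, every labeling with at most $L$ labels satisfies*

$$
\operatorname{dist}(\tau)\le C\operatorname{def}(\tau).
$$

For partitions that are exactly equitable, no bound on the number of cells is needed.

**Theorem 2.** *With high probability, every equitable partition of $X$ either consists of singletons or has cells that are unions of blocks.*

**Corollary 1.** *With high probability, every block structure satisfying (1.1) induces the data-generating partition.*

The next result makes efficient recovery possible. The matrix $X$ acts as $D$ on block-constant vectors, so it inherits the eigenvalues of $D$. With one exception, these eigenvalues acquire no additional eigenvectors, even when they lie in the bulk of the spectrum.

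**Theorem 3.** *Fix $\lambda\in\mathbb R$. Unless $D$ is bipartite and $\lambda=0$, with high probability*

$$
\dim\ker(X-\lambda I)=\dim\ker(D-\lambda I),
$$

*so that every eigenvector with eigenvalue $\lambda$ is block-constant. If $D$ is bipartite, then with high probability*

$$
\dim\ker X=\dim\ker D+|K_1-K_2|.
$$

**Corollary 2.** *Fix $K_0\ge K$. There is a deterministic polynomial-time algorithm that receives only $X$ and $K_0$, performs $O(n^3)$ arithmetic operations, and returns the data-generating partition with high probability.*

The last result concerns corrupted observations. Given a graph $X'$, let $\widehat z$ minimize, over all $z\in\{1,\dots,K\}^n$, the number of nodes $v$ whose profile in $X'$ differs from row $z_v$ of $D$.

**Corollary 3.** *There exists $C>0$ such that the following holds with high probability. For every $s\ge0$ and every $X'$ obtained from $X$ by adding or deleting $s$ edges, $\widehat z$ misclassifies at most $Cs$ nodes, up to relabeling of the blocks.*

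*Remark 1. Comparison with earlier results.* For two equal blocks, Corollaries 1 and 2 hold whenever $d_2\ge1$ and $d_1+d_2\ge3$. For example, they cover $(d_1,d_2)=(4,3)$, where the two sides of (1.2) are $1$ and $24$. They also cover $d_1=d_2$. In this model the algorithm reduces to computing $\ker(X-(d_1-d_2)I)$ and reading off signs.

*Remark 2. Unknown number of blocks.* By Theorem 2, the blocks can be identified without any knowledge of $K$ or $D$. For $K=1$, Theorems 2 and 3 say that a random $d$-regular graph has only the two trivial equitable partitions, and that no fixed number other than $d$ is an eigenvalue. Corollary 2 thus gives an efficient test of a regular block model with $K\ge2$ against a random regular graph.

*Remark 3. Conditions [C.1] and [C.2].* Theorem 2 fails for $d=2$, because the orbits of a reflection of a cycle form an equitable partition. It fails for reducible $D$, because one component can be split into singletons while another is left whole. Theorem 3 fails for unequal row sums, because a bipartite graph whose sides contain different proportions of the nodes has nullity of order $n$.

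*Remark 4. Noise.* The hardness conjectures in [3, 13] concern graphs in which a small fraction of the edges has been perturbed. Corollary 2 does not contradict them, but it proves that the perturbation cannot be omitted. Corollary 3 shows that any obstacle to approximate recovery under small perturbations must be computational.

## 4. Proofs of main results

The proofs use six lemmas, which are proved in the appendix. A *unique neighbor* of a set $S$ is a node outside $S$ that is joined to $S$ by exactly one edge.

**Lemma 1.** *There exists $\alpha>0$ such that, with high probability, every nonempty $S$ with $|S|\le\alpha n$ has more than $|S|/2$ unique neighbors.*

The next two lemmas provide the separation step. Put $g_L(u)=u\log(eL/u)$, with $g_L(0)=0$. This function is concave and increasing on $[0,1]$, and $g_L(u)\ge u$ there.

**Lemma 2.** *Let $\tau$ have at most $L$ labels and type $t$, and put $u=\operatorname{def}(\tau)/n$. Then*

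$$
R(t)\le g_L(u),\qquad \operatorname{dist}(\tau)/n\le C\big(\sqrt{\mathrm{KL}(t)}+u\big),
$$

*where $C$ does not depend on $L$.*

**Lemma 3.** *There exists $\eta>0$ such that the following holds on the event of Lemma 1. Every labeling, with any number of labels, that has $\operatorname{dist}(\tau)\le\eta n$ and $\operatorname{def}(\tau)\le\eta n$ satisfies $\operatorname{dist}(\tau)\le2\operatorname{def}(\tau)$.*

**Lemma 4.** *For every $\gamma>0$ there exists $\varepsilon>0$ such that, with high probability, every equitable partition has fewer than $\gamma n$ nodes in cells whose sizes lie in $[2,\varepsilon n]$.*

For the last two lemmas, fix a prime $p>d$ and $\ell\in\mathbb F_p$. A *solution* is a vector $y\in\mathbb F_p^n$ with $Xy=\ell y$. Viewed as a labeling, it has all its stars in

$$
\Sigma=\{x\in\mathbb F_p^{d+1}:x_1+\cdots+x_d=\ell x_0\}.
$$

Let $\mathcal T$ be the compact set of consistent $K$-tuples of probability distributions on $\Sigma$. Call the case in which $D$ is bipartite and $\ell=0$ *exceptional*.

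**Lemma 5.** *If $t\in\mathcal T$ and $\mathrm{KL}(t)=0$, then one of the following holds:*

1. *All $\nu_{ab}$ are uniform on $\mathbb F_p^2$.*
2. *All $\mu_a$ are point masses.*
3. *The case is exceptional, and all $\mu_a$ on one side are point masses.*

Let $m(y)$ be the vector of all counts $m_{ab}(u,u')$ of the labeling $y$, and put $\overline m_{ab}(u,u')=M_{ab}/p^2$.

**Lemma 6.** *Let $\kappa$ be the nullity of $D-\ell I$ over $\mathbb F_p$. There exists $\varepsilon>0$ such that the number $N$ of solutions with $\|m(y)-\overline m\|\le\varepsilon n$ satisfies*

$$
\limsup_{n\to\infty}\mathbb E\,N\le
\begin{cases}
p^{\kappa+1}&\text{in the exceptional case},\\
p^{\kappa}&\text{otherwise}.
\end{cases}
$$

**Proof of Proposition 1.**

**Counting.** Assign a star to every node. Slot $i$ of a node with star $x$ then carries the pair $(x_0,x_i)$. The assignment comes from a labeling if and only if every slot is matched to a slot carrying the reversed pair.

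The probability of this event depends on the assignment only through $m$. It vanishes unless the type is consistent and all $m_{aa}(u,u)$ are even. In that case, by independence across pairs of blocks, it equals

$$
\omega(m)=\prod_{a<b}\frac{\prod_{u,u'}m_{ab}(u,u')!}{M_{ab}!}\;
\prod_a\frac{\prod_{u<u'}m_{aa}(u,u')!\,\prod_u(m_{aa}(u,u)-1)!!}{(M_{aa}-1)!!}, \tag{4.1}
$$

where $F$ is ordered arbitrarily and $(-1)!!=1$.

There are at most $\exp(\sum_a n_aH(t_a))$ assignments of type $t$. By Stirling's formula, the expected number of labelings of type $t$ is at most $n^C\exp(n\Phi(t))$, where

$$
\Phi(t)=\sum_a\pi_aH(t_a)-\frac12\sum_{a,b}\pi_ad_{ab}H(\nu_{ab}).
$$

There are at most $n^C$ types. A union bound therefore shows that, with high probability, every labeling has $\Phi(t)\ge-n^{-1/2}$.

**Bounding $\Phi$.** Put $h=\sum_a\pi_aH(\mu_a)$. Averaged over the slots aimed at $b$, a leaf has law $\mu_b$. Expanding the divergences and using $\sum_a\pi_ad_{ab}=d\pi_b$ gives

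$$
\mathrm{KL}(t)=dh-\sum_a\frac{\pi_a}{d}\sum_jH(t_a^{(j)}). \tag{4.2}
$$

By the chain rule, $\sum_a\pi_aH(t_a)=dh-\mathrm{KL}(t)+R(t)$. Next put

$$
J=\sum_{a,b}\frac{\pi_ad_{ab}}d\,\mathrm{KL}(\nu_{ab}\|\mu_a\otimes\mu_b)
=2h-\sum_{a,b}\frac{\pi_ad_{ab}}d\,H(\nu_{ab}).
$$

Combining these identities yields

$$
\Phi(t)=R(t)-\mathrm{KL}(t)+\tfrac d2J.
$$

Divergence from a product measure is at least the sum of the marginal divergences. Applying this fact conditionally on $x_0$ gives

$$
\mathrm{KL}(t_a^{(j)}\|q_a^{(j)})\ge\sum_{1\le i\le d,\ i\ne j}\mathrm{KL}\big(\mathrm{law}_{t_a}(x_0,x_i)\,\big\|\,\mu_a\otimes\mu_{b(a,i)}\big).
$$

Averaging over $j$ and $a$, and using the convexity of the divergence, we obtain $\mathrm{KL}(t)\ge(d-1)J$. Since $d\ge3$,

$$
\Phi(t)\le R(t)-\frac{d-2}{2(d-1)}\mathrm{KL}(t)\le R(t)-\frac14\mathrm{KL}(t).
$$

Together with $\Phi(t)\ge-n^{-1/2}$, this proves the proposition. $\square$

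**Proof of Theorem 1.** Suppose that $g_L(\operatorname{def}(\tau)/n)\le c_0$. On the event of Proposition 1, Lemma 2 gives

$$
\operatorname{def}(\tau)/n\le c_0,\qquad \operatorname{dist}(\tau)/n\le C\Big(\sqrt{4c_0+4n^{-1/2}}+c_0\Big).
$$

Choose $c_0>0$, independently of $L$, so that both bounds are at most $\eta$ for large $n$. By Lemma 3, for every fixed $L$ and with high probability, all labelings with at most $L$ labels satisfy

$$
g_L(\operatorname{def}(\tau)/n)\le c_0\quad\Longrightarrow\quad\operatorname{dist}(\tau)\le2\operatorname{def}(\tau). \tag{4.3}
$$

If the premise fails, then $\operatorname{def}(\tau)\ge cn$ for some $c>0$ depending on $L$. In that case $\operatorname{dist}(\tau)\le n\le\operatorname{def}(\tau)/c$. $\square$

**Proof of Theorem 2.**

**Expansion.** Let $\partial S$ be the set of edges leaving a set $S$. The indicator of $S$ has defect at most $2|\partial S|$. By Theorem 1, $S$ differs from a union of blocks in at most $C|\partial S|$ nodes.

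If that union is neither empty nor all of $\mathcal A$, then at least $n\min_a\pi_a$ edges leave it, by [C.2]. This forces $|\partial S|\ge cn$. Hence there exists $C_1$ such that, with high probability,

$$
\min(|S|,n-|S|)\le C_1|\partial S|\quad\text{for all }S. \tag{4.4}
$$

Choose $\gamma>0$ with $(C_1d+1)\gamma\le\alpha$, and take $\varepsilon$ from Lemma 4. Let $\tau$ induce an equitable partition, and let $S_r$ be the union of its cells of size at most $r$.

Counting the edges between two adjacent cells shows that their sizes differ by a factor of at most $d$. All neighbors of $S_r$ therefore lie in $S_{dr}$. In particular, $|\partial S_1|\le d\gamma n$ by Lemma 4. By (4.4) and Lemma 4, either $n-|S_1|\le\alpha n$ or $|S_{\varepsilon n}|\le\alpha n$.

**First case.** Suppose that $S=\mathcal A\setminus S_1$ has at most $\alpha n$ nodes and is nonempty. By Lemma 1 it has a unique neighbor $u$, adjacent to some $v\in S$. Since $\{u\}$ is a cell, every node in the cell of $v$ is adjacent to $u$. That cell has at least two nodes, which is a contradiction. Thus all cells are singletons.

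**Second case.** Suppose that $|S_{\varepsilon n}|\le\alpha n$. Lemma 1 gives $|S_{dr}|\ge\frac32|S_r|$ for $r\le\varepsilon n$. Consequently,

$$
|S_{\varepsilon n/d^j}|\le u_jn,\qquad u_j=(2/3)^j\alpha.
$$

Merge the cells in $S_{\varepsilon n/d^j}$ into one cell. The resulting labeling $\tau^\circ$ has at most $L_j=\lceil d^j/\varepsilon\rceil+1$ labels. Within each unmerged cell all profiles still agree, so $\operatorname{def}(\tau^\circ)\le u_jn$.

Since $g_{L_j}(u_j)\to0$, we can fix $j$, independently of $n$ and $\tau$, with $g_{L_j}(u_j)\le c_0$ and $3u_j\le\eta$. By (4.3),

$$
\operatorname{dist}(\tau)\le\operatorname{dist}(\tau^\circ)+u_jn\le3u_jn\le\eta n.
$$

Lemma 3 now gives $\operatorname{dist}(\tau)\le2\operatorname{def}(\tau)=0$. $\square$

**Proof of Theorem 3.** If $\lambda$ is not an algebraic integer, both kernels are trivial. Assume that it is one, and put $\kappa=\dim\ker(D-\lambda I)$.

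**Reduction modulo $p$.** By Schur's theorem, a nonconstant integer polynomial has a root modulo infinitely many primes. Hence, for infinitely many $p$, there is a ring homomorphism $\mathbb Z[\lambda]\to\mathbb F_p$ sending $\lambda$ to some $\ell$. Vanishing minors remain zero, so the nullity of $X-\ell I$ over $\mathbb F_p$ is at least the real nullity of $X-\lambda I$.

A nonzero element of $\mathbb Z[\lambda]$ divides a nonzero integer, so it is sent to zero for only finitely many $p$. After discarding finitely many primes, we may assume that $p>d$, that $D-\ell I$ has nullity $\kappa$, and that $\ell=0$ only if $\lambda=0$. Fix such a prime.

**Classification of solutions.** Every solution has $R(t)=0$. By (4.2), $\mathrm{KL}$ is continuous on the compact set $\mathcal T$. Proposition 1 therefore implies that, with high probability, the types of all solutions are uniformly within $o(1)$ of the zero set of $\mathrm{KL}$ in $\mathcal T$. We consider the three cases of Lemma 5.

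In case 1, the solution is counted by $N$ in Lemma 6.

In case 2, the solution $y$ differs from a block-constant vector $y'$ on a set $S$ of size $o(n)$. Every block contains a node that is neither in $S$ nor adjacent to $S$. The equations at these nodes show that $y'$ is a solution. Thus $y-y'$ is a solution with support $S$. Its equation would fail at a unique neighbor of $S$, so $S$ is empty by Lemma 1.

In case 3, set $y$ to zero on the other side. The result is again a solution, and the preceding argument shows that it is block-constant.

**The nonexceptional case.** Suppose that $\dim\ker(X-\lambda I)>\kappa$. Then there are at least $p^{\kappa+1}$ solutions, of which $p^\kappa$ are block-constant. On the high-probability event above, all others are counted by $N$. By Markov's inequality and Lemma 6,

$$
\limsup_{n\to\infty}\mathbb P\big(\dim\ker(X-\lambda I)>\kappa\big)\le\frac{p^\kappa}{p^{\kappa+1}-p^\kappa}=\frac1{p-1}.
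$$

The left side does not depend on $p$, so it is zero. The reverse inequality for the dimension always holds.

**The exceptional case.** By [C.3], the two off-diagonal parts of $D$ have the same rank $r$. The block-constant null vectors supported on side $s$ form a space of dimension $\kappa_s=K_s-r$, over both $\mathbb R$ and $\mathbb F_p$, and $\kappa=\kappa_1+\kappa_2$.

Since the graph is regular, its two sides have equally many nodes. The spaces of real null vectors of $X$ supported on the two sides therefore have a common dimension $k\ge\max(\kappa_1,\kappa_2)$.

If this inequality is strict, the number of solutions that are block-constant on neither side is at least

$$
(p^k-p^{\kappa_1})(p^k-p^{\kappa_2})\ge p^{2k}/4\ge p^{\kappa+2}/4.
$$

With high probability all of them are counted by $N$. By Lemma 6, the probability of strict inequality has limit superior at most $4/p$, and hence tends to zero. Thus, with high probability,

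$$
\dim\ker X=2\max(\kappa_1,\kappa_2)=\kappa+|K_1-K_2|. \qquad\square
$$

## 5. Discussion

Regular block models with fixed degrees have neither a statistical nor a computational threshold for exact recovery. Both conclusions come from one property: the label of a neighbor is determined by the rest of its star. For block memberships this property leaves only the planted partition. For vectors modulo a prime it leaves so few solutions that linear algebra finds the planted ones.

Several problems remain. Our proofs keep $K$ and $D$ fixed, and the proof of Theorem 3 gives no rate for the error probability. The results do not cover equitable graphs with unequal degrees. Most importantly, the estimator in Corollary 3 is robust but not known to be efficient, whereas the algorithm in Corollary 2 relies on (1.1) holding exactly. Whether one procedure can have both properties below the Kesten–Stigum bound is open.

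## Appendix. Proofs of auxiliary results

**Proof of Lemma 1.** We first show that, for some $\beta>0$ and with high probability, no set of $k$ nodes with $1\le k\le\beta n$ spans at least $(1+1/(4d))k$ edges.

Fix such a set $T$. Choose one slot from each of $\lceil(1+1/(4d))k\rceil$ edges within $T$, in at most $2^{dk}$ ways. Reveal the partners of these slots in turn. For small $\beta$, each partner lies in $T$ with conditional probability at most $Ck/n\le1$. The union bound is

$$
\sum_{1\le k\le\beta n}\binom nk2^{dk}(Ck/n)^{(1+1/(4d))k}\le\sum_{1\le k\le\beta n}\big[C'(k/n)^{1/(4d)}\big]^k.
$$

It tends to zero by dominated convergence if $C'\beta^{1/(4d)}\le1/2$.

Put $\alpha=\beta/d$, and let $1\le|S|\le\alpha n$. Let $e_0$ count the edges within $S$, let $e_1$ count the edges to unique neighbors, and let $e_2$ count the other edges leaving $S$. Then $2e_0+e_1+e_2=d|S|$.

Let $T$ consist of $S$ and its neighbors that are not unique. Then $|T|\le|S|+e_2/2\le d|S|$. If $e_1\le|S|/2$, the number of edges within $T$ exceeds $|T|$ by at least

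$$
e_0+\frac{e_2}2-|S|=\frac{(d-2)|S|-e_1}2\ge\frac{|S|}4\ge\frac{|T|}{4d}.
$$

This contradicts the first part. $\square$

**Proof of Lemma 2.** Let $B$ attain the minimum in $\operatorname{def}(\tau)$, and let $u_a$ be the fraction of defective nodes in $\mathcal A_a$. At a node that is not defective, each leaf is determined by the rest of the star. Conditioning on whether the node is defective gives

$$
H_{t_a}(x_j\mid(x_i)_{i\ne j})\le u_a\log(e/u_a)+u_a\log L=g_L(u_a).
$$

The first assertion follows by concavity.

For the second, fix $a$ and let $\mathbf e_x\in\mathbb R^F$ be the unit vector of label $x$. Put

$$
W_i=\mathbf e_{x_i}-\mu_{b(a,i)},\qquad W=\sum_iW_i,\qquad G(x_0)=B(x_0)-\sum_i\mu_{b(a,i)}.
$$

Their Euclidean norms are at most $2d$. Since $W=G(x_0)$ at nodes that are not defective,

$$
\mathbb E_{t_a}\langle W,W-G(x_0)\rangle\le Cu_a.
$$

Expand the inner product. Each term is a bounded function of $x_0$ and at most two leaves. Because $d\ge3$, it is a function of the star with some leaf deleted. By Pinsker's inequality, its expectations under $t_a$ and $q_a$ differ by at most $C\sqrt{\mathrm{KL}(t)}$.

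Under $q_a$, all terms have mean zero except $\|W_i\|^2$. For $b=b(a,i)$, that term has mean $1-\|\mu_b\|_2^2\ge1-\max_x\mu_b(x)$. Hence

$$
\sum_bd_{ab}\big(1-\max_x\mu_b(x)\big)\le C\big(\sqrt{\mathrm{KL}(t)}+u_a\big).
$$

Multiply by $\pi_a$ and sum over $a$. The left side becomes $d\operatorname{dist}(\tau)/n$. None of the constants depends on $L$. $\square$

**Proof of Lemma 3.** Choose $\eta\le\alpha$ with $(d+2)\eta<\min_a\pi_a$. Let $\tau'$ be a nearest block-constant labeling, let $S=\{v:\tau_v\ne\tau'_v\}$, and let $B$ attain the minimum in $\operatorname{def}(\tau)$.

Every block contains a node that is not defective, not in $S$, and not adjacent to $S$. Under $\tau'$, all nodes of a block have the same profile. It follows that every node $v$ has profile $B(\tau'_v)$ under $\tau'$.

A unique neighbor of $S$ has the same label under $\tau$ and $\tau'$, but different profiles. It is therefore defective. Lemma 1 gives $\operatorname{def}(\tau)\ge|S|/2$. $\square$

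**Proof of Lemma 4.** Our pairing is a uniform perfect matching of all $dn$ slots, conditioned on respecting their targets. By Stirling's formula, the conditioning event has probability at least $e^{-Cn}$. At the cost of a factor $C^n$, we may thus work with the unconditioned matching.

Fix an ordered list of cell sizes $s_1,\dots,s_L$. There are at most $2^n$ such lists, and at most $\prod_i(n/s_i)^{s_i}$ ordered partitions for each list.

Let $B_{ij}$ be the number of neighbors that a node of cell $i$ has in cell $j$. The off-diagonal support of $B$ is a graph on $L$ vertices with at most $dL/2$ edges. The number of such graphs is at most

$$
\sum_{k\le dL/2}L^{2k}/k!\le e^LL^{dL/2}.
$$

Hence there are at most $C^nL^{dL/2}$ matrices $B$.

Given the partition and $B$, there are at most $(d!)^n$ ways to specify the cell at the other end of each slot. Put $k_{ij}=s_iB_{ij}\le ds_i$. Each specification that can occur has probability

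$$
\frac{\prod_{i<j}k_{ij}!\,\prod_i(k_{ii}-1)!!}{(dn-1)!!}
\le\frac{\prod_i(ds_i)^{ds_i/2}}{(dn/e)^{dn/2}}
\le C^n\prod_i(s_i/n)^{ds_i/2}.
$$

Each unordered partition is counted $L!\ge(L/e)^L$ times, and $L\le n$. The contribution of the list to the expected number of equitable partitions is therefore at most

$$
C^n\Big[\prod_{i=1}^L n\,(s_i/n)^{s_i}\Big]^{d/2-1}.
$$

The factor $n(s/n)^s=s(s/n)^{s-1}$ is always at most $e^s$. If $2\le s\le\varepsilon n$, it is at most $e^s\varepsilon^{s/2}$. Summing over the lists, the expected number of partitions that violate the lemma is at most $C^n\varepsilon^{\gamma n/4}$. Here $C$ does not depend on $\varepsilon$, so the bound tends to zero for small $\varepsilon$. $\square$

**Proof of Lemma 5.** Under each $t_a$, the coordinates that remain after deleting any one leaf are independent, with the marginals of $q_a$.

Fix distinct leaves $j,k$, and put $U=\ell x_0-\sum_{i\ge1,\,i\ne j,k}x_i$. Each of $x_j$ and $x_k$ is independent of $U$, and $x_j=U-x_k$. Thus the law of $x_j$ equals the law of $u-x_k$ for every possible value $u$ of $U$. If $U$ is not constant, this law is invariant under a nonzero translation. It is then uniform, since $p$ is prime.

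Call $b$ a neighbor of $a$ if $d_{ab}>0$. The terms of $U$ are independent and $d\ge3$, so we obtain two implications:

- If some neighbor $b$ of $a$ has nondegenerate $\mu_b$, then all neighbors of $a$ have uniform laws. Indeed, all other leaves are uniform, and applying the argument once more covers the original leaf.
- If $\ell\ne0$ and $\mu_a$ is nondegenerate, then all neighbors of $a$ have uniform laws.

Every $\mu_a$ is therefore uniform or a point mass. The set of blocks with uniform laws is closed under walks of length two, and under walks of length one if $\ell\ne0$. By [C.2], it is empty, or consists of all blocks, or is one side in the exceptional case. If it consists of all blocks, independence shows that all $\nu_{ab}$ are uniform. $\square$

**Proof of Lemma 6.** Constants in this proof may depend on $p$.

**Step 1: a change of measure.** Write $m_a=(m_{ab}(u,u'))_{b,u,u'}$. This vector is the sum, over the stars $x$ in block $a$, of

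$$
w_a(x)=\sum_{i=1}^d\mathbf e_{(b(a,i),x_0,x_i)}.
$$

Let $P_a$ be its law when the $n_a$ stars are independent and uniform on $\Sigma$. Let $P'_a$ be its law when they are independent and uniform on $\mathbb F_p^{d+1}$.

By (4.1), the expected number of solutions with count vector $m$ is $p^{dn}\omega(m)\prod_aP_a(m_a)$. Let $Y$ be uniform on $\mathbb F_p^n$ and independent of the pairing. In the same way,

$$
\mathbb P(m(Y)=m)=p^{-n}p^{(d+1)n}\,\omega(m)\prod_aP'_a(m_a).
$$

Putting $\rho(m)=\prod_aP_a(m_a)/P'_a(m_a)$ and $\Delta=m(Y)-\overline m$, we obtain

$$
\mathbb E\,N=\mathbb E\big[\rho(m(Y))\,\mathbb 1\{\|\Delta\|\le\varepsilon n\}\big]. \tag{A.1}
$$

If $\rho(m(Y))>0$, then $m(Y)$ is also the count vector of an assignment of stars from $\Sigma$. In that case the event

$$
\mathcal E=\Big\{\sum_{v\in\mathcal A_a:\,Y_v=u}\big((X-\ell I)Y\big)_v=0\ \text{ for all }a\text{ and all }u\in\mathbb F_p\Big\}
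$$

occurs, because these sums are determined by the count vector.

**Step 2: bounds on $\rho$.** Under both star distributions, $x_0$ and any two leaves are independent and uniform. Hence $w_a(x)$ has the same mean and covariance under both.

Let $\Gamma_a\subseteq\Gamma'_a$ be the lattices generated by the differences of values of $w_a$ on $\Sigma$ and on $\mathbb F_p^{d+1}$, respectively. We claim that

$$
[\Gamma'_a:\Gamma_a]\le p^p. \tag{A.2}
$$

A homomorphism $\Gamma'_a\to\mathbb R/\mathbb Z$ extends to the ambient integer lattice, so its values on the $w_a(x)$ have the form $\sum_if_i(x_0,x_i)$. If it vanishes on $\Gamma_a$, this sum is constant on $\Sigma$. Since a third leaf can always enforce the equation defining $\Sigma$, we have

$$
f_i(x_0,u+s)-f_i(x_0,u)=f_j(x_0,u')-f_j(x_0,u'-s)
$$

for all $i\ne j$ and all $u,u',s$. These differences therefore equal a quantity $\vartheta_{x_0}(s)$ that does not depend on $i$ or $u$, and that is additive in $s$. Consequently,

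$$
\sum_if_i(x_0,x_i)=\text{constant}+\vartheta_{x_0}(x_1+\cdots+x_d-\ell x_0).
$$

There are $p$ choices of $\vartheta_{x_0}$ for each $x_0$. Thus $\Gamma'_a/\Gamma_a$ has at most $p^p$ characters, which proves (A.2). In particular, the two lattices have the same rank.

We use the local limit theorem for lattice distributions [5, Section 22]. Let a law have finite support, whose differences generate a lattice $\Gamma$ of rank $r$. Let $\mu$ be its mean, and let $\phi$ be the centered Gaussian density on the span of $\Gamma$ with the same covariance. A sum $S_k$ of $k$ independent copies satisfies

$$
k^{r/2}\,\mathbb P(S_k=s)=\operatorname{covol}(\Gamma)\,\phi\big((s-k\mu)/\sqrt k\big)+o(1),
$$

uniformly over $s$ in the coset of $\Gamma$ that supports $S_k$. The error is also uniform over laws with the same support and masses bounded below. Indeed, the Fourier proof uses only bounds on the covariance, on third moments, and on the characteristic function away from the dual lattice, and these are uniform on such a compact family.

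By this theorem and (A.2), for every fixed $T$,

$$
\rho(m(Y))\le(p^{Kp}+o(1))\,\mathbb 1_{\mathcal E}\qquad\text{when }\|\Delta\|\le T\sqrt n. \tag{A.3}
$$

For larger deviations, let $\Lambda_a$ and $\Lambda'_a$ be the cumulant generating functions of $w_a(x)$ under the two star distributions. Their derivatives at zero agree up to order two.

Suppose that $\|\Delta\|\le\varepsilon n$ with $\varepsilon$ small. By the inverse function theorem, there is a vector $\theta$ in the span of $\Gamma'_a$, with $\|\theta\|\le C\|\Delta\|/n$, such that the exponential tilt $P'_{a,\theta}$ has mean $m_a$. The local limit theorem gives $P'_{a,\theta}(m_a)\ge cn^{-r/2}$ and $P_{a,\theta}(m_a)\le Cn^{-r/2}$. Hence

$$
\frac{P_a(m_a)}{P'_a(m_a)}=e^{n_a(\Lambda_a(\theta)-\Lambda'_a(\theta))}\,\frac{P_{a,\theta}(m_a)}{P'_{a,\theta}(m_a)}\le Ce^{Cn\|\theta\|^3}.
$$

It follows that

$$
\rho(m(Y))\le C\exp(C\varepsilon\|\Delta\|^2/n), \tag{A.4}
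$$

where $C$ does not increase as $\varepsilon$ decreases.

**Step 3: removing the tails.** Let $Q$ be the number of loops. Any $k$ given disjoint pairs of slots are all matched with probability at most $(C/n)^k$. This follows from

$$
(M-1)(M-3)\cdots(M-2k+1)\ge\big((M-1)!!\big)^{2k/M}\ge(M/e)^k.
$$

There are at most $d^2n$ potential loops, so $\mathbb E\binom Qk\le C^k/k!$ and $\mathbb E\,2^Q\le C$.

Given the pairing, each coordinate of $\Delta$ has mean at most $2Q$ in absolute value, and changes by at most $2d$ when one $Y_v$ changes. The bounded differences inequality [14], the bound on $\mathbb E\,2^Q$, and $\|\Delta\|\le Cn$ give

$$
\mathbb P(\|\Delta\|\ge s)\le Ce^{-cs^2/n}.
$$

Choose $\varepsilon$ small relative to $c$. By (A.4), the contribution of $\|\Delta\|>T\sqrt n$ to (A.1) then tends to zero as $T\to\infty$, uniformly in $n$. By (A.3),

$$
\limsup_n\mathbb E\,N\le\limsup_n p^{Kp}\,\mathbb P(\mathcal E). \tag{A.5}
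$$

**Step 4: the probability of $\mathcal E$.** Let $\psi$ be a nontrivial additive character of $\mathbb F_p$. Summing over all $K$-tuples $\xi$ of functions $\xi_a:\mathbb F_p\to\mathbb F_p$, we have

$$
p^{Kp}\,\mathbb P(\mathcal E)=\sum_\xi\mathbb E\,\psi\Big(\sum_v\xi_{z^\star_v}(Y_v)\big((X-\ell I)Y\big)_v\Big). \tag{A.6}
$$

An edge between blocks $a$ and $b$, with labels $u$ and $u'$, contributes

$$
f_{ab}(u,u')=\xi_a(u)u'+\xi_b(u')u
$$

to the argument of $\psi$. Call $f_{ab}$ *separable* if it is the sum of a function of $u$ and a function of $u'$.

Suppose that $f_{ab}$ is not separable for some $d_{ab}>0$. With high probability $Q\le\sqrt n$. Since degrees are bounded, we can then select $cn$ disjoint pairs of distinct adjacent nodes from these blocks, with no edges between different pairs.

Condition on the pairing and on all other labels. The expectation in (A.6) factorizes over the selected pairs. A pair joined by $k$ edges contributes $kf_{ab}$ plus a separable function, which is not constant because $1\le k\le d<p$. Each factor thus has modulus at most $1-c$, and the term of $\xi$ tends to zero.

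Suppose instead that $f_{ab}$ is separable whenever $d_{ab}>0$. Then

$$
(\xi_a(u)-\xi_a(0))u'+(\xi_b(u')-\xi_b(0))u=0\quad\text{for all }u,u'.
$$

Hence $\xi_a(u)=\varphi_a+c_au$, with $c_a=-c_b$ whenever $d_{ab}>0$. If $D$ is not bipartite, all $c_a$ vanish. If it is bipartite, there are $p$ choices of $(c_a)$. In either case the argument of $\psi$ equals

$$
\sum_v\Big[\big((D-\ell I)\varphi\big)_{z_v^\star}\,Y_v-\ell c_{z^\star_v}Y_v^2\Big].
$$

If the quadratic terms are nonzero, the expectation is a product of normalized Gauss sums and has modulus $p^{-n/2}$. If they vanish, it equals $1$ when $(D-\ell I)\varphi=0$, and $0$ otherwise.

Thus (A.6) converges to $p^{\kappa+1}$ in the exceptional case and to $p^\kappa$ otherwise. The lemma follows from (A.5). $\square$

**Proof of Corollary 1.** A block structure satisfying (1.1) is equitable, and it uses all $K$ labels by [C.2]. For $n>K$, Theorem 2 shows that its $K$ cells are unions of the $K$ blocks. They are therefore the blocks themselves. $\square$

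**Proof of Corollary 2.** Let $\chi$ be the product of the characteristic polynomials of all nonnegative integer matrices of order at most $K_0$ with row sums $d$. This polynomial does not depend on $n$. Compute $\mathcal K=\ker\chi(X)$ over $\mathbb Q$ by Gaussian elimination, which takes $O(n^3)$ arithmetic operations and polynomial time. Stop if $\dim\mathcal K>2K_0$.

Since $\chi(D)=0$, the space $\mathcal K$ contains all block indicators. Since $X$ is symmetric, the real span of $\mathcal K$ is the sum of the eigenspaces belonging to the roots of $\chi$. Theorem 3, applied to these finitely many roots, gives $\dim\mathcal K\le2K$ with high probability.

A vector in $\mathcal K$ is determined by $\dim\mathcal K$ pivot coordinates. We can thus list all zero-one vectors in $\mathcal K$, of which there are at most $2^{2K_0}$. Among the boundedly many partitions whose cell indicators are all on this list, return an equitable one with the largest number of cells.

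The data-generating partition is a candidate. Every candidate has at most $2K_0$ cells, so by Theorem 2 its cells are unions of blocks. The algorithm therefore returns the blocks. $\square$

**Proof of Corollary 3.** In $X'$, the vector $z^\star$ has at most $2s$ nodes with incorrect profiles, and hence so does $\widehat z$. In $X$, therefore, $\widehat z$ has at most $4s$ such nodes. By Theorem 1, it differs in at most $Cs$ nodes from $\varphi\circ z^\star$, for some map $\varphi$ from $\{1,\dots,K\}$ to itself.

If $s\le cn$ with $c$ small, every block contains a node that has the correct profile and that agrees with $\varphi\circ z^\star$, together with all its neighbors. Hence

$$
d_{\varphi(a)b'}=\sum_{b:\,\varphi(b)=b'}d_{ab}\quad\text{for all }a,b'.
$$

The image of $\varphi$ is thus closed under taking neighbors in $D$. By [C.2], $\varphi$ is onto and therefore a permutation. If $s>cn$, the assertion is immediate. $\square$

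## References

1. Amit, A. and Linial, N. (2002). Random graph coverings I: General theory and graph connectivity. *Combinatorica* 22.
2. Backhausz, Á. and Szegedy, B. (2018). On large-girth regular graphs and random processes on trees. *Random Structures & Algorithms* 53.
3. Bandeira, A. S., Banks, J., Kunisky, D., Moore, C. and Wein, A. S. (2021). Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. *Conference on Learning Theory*.
4. Barucca, P. (2017). Spectral partitioning in equitable graphs. *Physical Review E* 95.
5. Bhattacharya, R. N. and Ranga Rao, R. (1976). *Normal Approximation and Asymptotic Expansions*. Wiley.
6. Bollobás, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European Journal of Combinatorics* 1.
7. Brito, G., Dumitriu, I., Ganguly, S., Hoffman, C. and Tran, L. V. (2016). Recovery and rigidity in a regular stochastic block model. *Symposium on Discrete Algorithms*. arXiv:1507.00930.
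8. Brito, G., Dumitriu, I. and Harris, K. D. (2022). Spectral gap in random bipartite biregular graphs and applications. *Combinatorics, Probability and Computing* 31. arXiv:1804.07808.
9. Huang, J. (2021). Invertibility of adjacency matrices for random $d$-regular graphs. *Duke Mathematical Journal* 170.
10. Isaev, M., Makai, T., McKay, B. D., Prałat, P., Tan, J. and Zhukovskii, M. (2026). Canonical labelling of random regular graphs. Preprint.
11. Janson, S. (2014). The probability that a random multigraph is simple, II. *Journal of Applied Probability* 51A.
12. Karmakar, S. and Podder, M. (2020). Uniqueness of communities in regular stochastic block models. arXiv:2002.05577.
13. Kunisky, D. and Yu, X. (2024). Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs. *Symposium on Foundations of Computer Science*.
14. McDiarmid, C. (1989). On the method of bounded differences. *Surveys in Combinatorics*.
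15. Mészáros, A. (2020). The distribution of sandpile groups of random regular graphs. *Transactions of the American Mathematical Society* 373.
16. Newman, M. E. J. and Martin, T. (2014). Equitable random graphs. *Physical Review E* 90.
17. Schweinberger, M. (2020). Consistent structure estimation of exponential-family random graph models with block structure. *Bernoulli* 26. arXiv:1702.07801.
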